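\documentclass[aps,pra,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Halving the depth of modular architectures for universal linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universal $N$-mode interferometer can be assembled from modules that act on at most $M$ modes each. In the best existing architectures light crosses about $2N/M$ modules, whereas counting parameters demands only $k=(N-1)/(M-1)$. We close this gap to leading order. For all $N>M\ge2$ we construct a fixed network of depth $k+O(\sqrt{k\log k})$, with an absolute implied constant, that realizes every unitary transformation exactly. It needs no auxiliary modes and can be built with the minimal number $N(N-1)/2$ of beam-splitters. For large modules and large $N/M$, the depth is half that of the rectangular architectures of Kumar and Dhand. Non-local wiring is essential, since modules on adjacent modes require depth at least $2N/M-1$. We also show that the minimal number of modules is $N(N-1)/[M(M-1)]+O(N/M)$, which improves the previous error term $O(N)$.
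\end{abstract}
\maketitle

\section{Introduction}

Boson sampling, optical switching and optical neural networks call for programmable interferometers on many modes. The meshes of Reck \textit{et al.}~\cite{Reck} and Clements \textit{et al.}~\cite{Clements} realize any $N$-mode unitary transformation with $N(N-1)/2$ beam-splitters, but a large mesh does not fit on one chip. It must then be split into modules, and light is lost whenever it enters or leaves a module~\cite{Mennea}. The number of modules that light crosses, called the depth, is therefore a central cost.

Suppose that a module acts on at most $M$ modes, and write
\begin{equation}
\ell=\frac NM,\qquad k=\frac{N-1}{M-1}.
\end{equation}
Neither ratio need be an integer. Kumar and Dhand~\cite{KD} replaced the triangular modular architectures of Refs.~\cite{DG,Su} by rectangular ones. Their better design has $\ell+1$ layers of universal modules and $\ell$ layers of cosine-sine modules, so its depth is $2\ell+1$. They argued that this is optimal when fixed groups of $M$ modes are coupled through cosine-sine modules. Applying the cosine-sine decomposition (CSD) recursively gives depth $2\ell-1$ when $\ell$ is a power of two~\cite{ChenYu,Basani}. Goubault de Brugi\`ere \textit{et al.}~\cite{Brugiere} designed coupled interferometers with an optimal number of optical components. Arends \textit{et al.}~\cite{Arends} minimized the number of modules instead and obtained the bound $k\ell+N-1$, which is asymptotically optimal when $N\gg M^2$. To our knowledge, no general construction has had a depth with leading term below $2\ell$. Counting parameters, however, only forces depth $k$, which is close to $\ell$ for large modules.

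Here we show that the parameter count gives the true leading term, uniformly in $M$. As $\ell$ grows, the ratio of our depth to $2\ell$ tends to $M/[2(M-1)]$. This equals $3/4$ for three-mode modules and approaches $1/2$ for large ones. The same architecture uses asymptotically the fewest modules and can be built with exactly the fewest beam-splitters. A second architecture lowers the bound of Arends \textit{et al.}\ to $k\ell+2\ell+1$.

The construction builds on three known ideas. Nulling a triangle of matrix elements with one module on non-adjacent modes is the basic step of Ref.~\cite{Arends}. Sorting rows by their number of zeros and nulling in parallel is familiar, for two-row operations, from parallel QR factorization~\cite{Modi,Cosnard}, and greedy elimination is used for optical circuits in Ref.~\cite{Brugiere}. Fitting two triangular circuits into a rectangle goes back to Ref.~\cite{Clements}. What is new is an averaging inequality that keeps parallel $M$-row nulling at almost full speed for every $M$, and the use of a single CSD to interlock the resulting triangles.

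Section~\ref{sec:bg} fixes the model and the nulling step. Section~\ref{sec:res} states the results and describes the architectures. Section~\ref{sec:cost} evaluates their costs, proves the lower bounds and treats losses. Two calculations are deferred to the appendices.

\section{Background on modular architectures: implementations and decompositions}
\label{sec:bg}

\textit{Implementations.---}
A \emph{module} applies an arbitrary unitary transformation to a prescribed set of at most $M$ of the $N$ modes. A \emph{layer} is a collection of modules on disjoint sets, and an \emph{architecture} is a sequence of layers. The sets do not depend on the target transformation, and they need not consist of adjacent modes. Equivalently, successive layers are joined by fixed permutations, for example by fibers. There are no auxiliary modes.

An architecture is \emph{universal} if every $U\in\mathrm U(N)$ results from some setting of its modules. Its \emph{depth} is its number of layers. If every module is placed in the earliest possible layer, the depth is the largest number of modules on a path from input to output. We write $D(N,M)$ for the least depth, and $Q(N,M)$ for the least number of modules, of a universal architecture.

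\textit{Decompositions.---}
We reduce a matrix $W\in\mathrm U(n)$ to diagonal form by multiplying it from the left by two-mode rotations. Each rotation is one phase-shifter and one beam-splitter, and it can null a chosen element in one of its two rows.

To record the zeros, we give each row an integer \emph{level}. A row of level $a$ is guaranteed to vanish in its first $a$ columns. All rows start at level $0$. We only ever rotate two rows of the same level $a$, so as to null column $a+1$ in one of them. That row moves to level $a+1$ and the other stays at level $a$. The levels thus evolve independently of $W$.

Let $A(x)$ be the number of rows of level less than $x$. The rows of level at least $x$ are linearly independent and vanish in the first $x$ columns. Hence
\begin{equation}
A(x)\ge\min(x,n)\qquad(x\ge0).
\label{eq:A}
\end{equation}
In other words, the $i$th smallest level is at most $i-1$.

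\begin{lemma}\label{lem:module}
One module acting on $q\le M$ rows of levels $a_1\le\dots\le a_q$ can bring them to the distinct levels
\begin{equation}
b_1=a_1,\qquad b_i=\max(a_i,b_{i-1}+1).
\label{eq:b}
\end{equation}
In particular, $b_i\ge a_1+i-1$.
\end{lemma}

\begin{proof}
Treat the rows in order. We claim that after row $i$ is treated, every integer in $[a_i,b_i]$ is the level of a treated row. This is clear for $i=1$. If $a_i>b_{i-1}$, leave row $i$ alone. Otherwise the levels $a_i,\dots,b_{i-1}$ are all held by earlier rows, because $a_i\ge a_{i-1}$. Rotating row $i$ against these rows in turn raises it to level $b_{i-1}+1$. The claim holds in both cases, and all the rotations act within the $q$ rows.
\end{proof}

If each of the levels $0,\dots,j-1$ is held by exactly one row, we call these $j$ rows \emph{finished}. All other rows then have level at least $j$, so no later rotation involves a finished row. Finished rows can therefore be left out of a module without changing its effect.

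When all rows are finished, we name them so that row $j$ has level $j-1$. This naming can be fixed in advance, since the initial levels are equal and their evolution does not depend on $W$. The reduced matrix is then unitary and upper triangular, and hence diagonal. Each rotation raises the sum of the levels by one, so exactly $n(n-1)/2$ rotations have been used.

\section{Results: Asymptotically optimal modular architectures}
\label{sec:res}

Our main result determines the least depth to leading order.

\begin{theorem}\label{thm:depth}
There is an absolute constant $C$ such that, for all $N>M\ge2$,
\begin{equation}
k\le D(N,M)\le k+C\sqrt{k\ln(2k)}.
\end{equation}
The upper bound is met by an explicit architecture that can be built with exactly $N(N-1)/2$ beam-splitters. As $k\to\infty$, it has $(1+o(1))k\ell$ modules, uniformly in $M$.
\end{theorem}

The second result concerns the number of modules alone.

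\begin{theorem}\label{thm:count}
For all $N>M\ge2$,
\begin{equation}
\max\Big(k\ell,\ \ell^2+\frac{4\ell}9-\frac43\Big)\le Q(N,M)\le k\ell+2\ell+1.
\end{equation}
\end{theorem}

Since $k\ell=\ell^2+\ell(\ell-1)/(M-1)$, this gives $Q(N,M)=\ell^2+\Theta(\ell+\ell^2/M)$ as $\ell\to\infty$. Both the leading term and the order of the correction are thus determined for every module size.

\subsection{Elimination-based triangular architecture}

We first build a circuit for $\mathrm U(n)$ in which mode $j$ is needed for only about $2j/(M-1)$ layers.

\textit{Decomposition.---}
Take $n=6$ and $M=3$ as an example. Before each layer we sort the rows by level and group consecutive rows into modules, shown as parentheses:
\begin{align*}
(0\,0\,0)(0\,0\,0)&\to(0\,0\,1)(1\,2\,2)\to0\,(1\,1\,2)(2\,3)\\
&\to0\,1\,(2\,2\,3)(3)\to0\,1\,2\,(3\,3\,4)\\
&\to0\,1\,2\,3\,4\,5.
\end{align*}
A module whose inputs have equal levels raises them by $0,1,\dots,M-1$, or by $(M-1)/2$ on average. Modules with unequal inputs achieve less. We limit this shortfall by choosing where the groups begin.

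In general, fix integers $m\ge2$ and $r\ge1$ with $mr\le M$, and put $\nu=\lceil n/r\rceil$. The basic case is $m=M$, $r=1$. Larger $r$ serves only to make the final bound uniform for very large modules. A layer with \emph{offset} $u\in\{0,\dots,m-1\}$ is formed as follows.
\begin{itemize}
\item Sort the rows by level, breaking ties by a fixed rule. Cut the list into \emph{packets} $1,\dots,\nu$ of $r$ rows each. Only the last packet may be shorter.
\item Let the first $u$ packets form an initial group. Divide the remaining packets into consecutive groups of $m$. The last group may be shorter.
\item Apply Lemma~\ref{lem:module} to each group, leaving out finished rows.
\end{itemize}

For $1\le y\le\nu$, define
\begin{equation}
c(y)=\lceil A(ry)/r\rceil,\qquad E(y)=c(y)-y,
\end{equation}
and set $c(y)=E(y)=0$ for $y\le0$. The first row of packet $p$ has level less than $ry$ exactly when $p\le c(y)$. By Eq.~\eqref{eq:A}, the \emph{excess} $E(y)$ is a non-negative integer. We write $c_u$ and $E_u$ for these functions after a layer with offset $u$.

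\begin{lemma}\label{lem:avg}
For $1\le y\le\nu$,
\begin{equation}
\frac1m\sum_{u=0}^{m-1}E_u(y)\le\frac1m\sum_{s=0}^{m-1}E(y-s).
\label{eq:avg}
\end{equation}
\end{lemma}

\begin{proof}
We may treat finished rows as if they were still in their groups. Call a packet \emph{slow} if one of its rows has level less than $ry$ after the layer. A packet has at most $r$ rows, so $c_u(y)$ is at most the number of slow packets.

Consider a group that begins with packet $p$ and has lowest level $a$. By Lemma~\ref{lem:module}, the rows of its packet $p+s$ end at levels at least $a+rs$. That packet can be slow only if $a<r(y-s)$, that is, only if $p\le c(y-s)$.

The initial group has $a=0$, so it contains at most $\min(u,y)$ slow packets. The other groups begin at the packets $p=u+1,u+1+m,\dots$. As $u$ runs from $0$ to $m-1$, each packet occurs exactly once in these lists. Therefore
\begin{equation}
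\sum_{u=0}^{m-1}c_u(y)\le\sum_{u=0}^{m-1}\min(u,y)+\sum_{s=0}^{m-1}c(y-s).
\end{equation}
Now $c(y-s)=E(y-s)+\max(y-s,0)$, and $\min(s,y)+\max(y-s,0)=y$. The right-hand side thus equals $my+\sum_sE(y-s)$. Subtracting $my$ proves the claim.
\end{proof}

Equation~\eqref{eq:avg} compares the excess with a random walk whose steps are uniform on $\{0,\dots,m-1\}$. The walk drifts at the ideal speed $(m-1)/2$, and only its spreading causes delay. To choose the offsets deterministically, we use the standard method of conditional expectations. Fix $0<\theta<12/(m+1)$ and define
\begin{equation}
\Phi=\sum_{y=1}^{\nu}E(y)e^{-\theta y}.
\end{equation}
In every layer, we take the offset that gives the smallest new value of $\Phi$. Put
\begin{gather}
v=\frac{m-1}2-\frac{\theta(m^2-1)}{24},\qquad
\beta=\frac1\theta\ln\frac\nu\theta,\label{eq:vbeta}\\
\tau(j)=\left\lceil\frac{\lceil j/r\rceil+\beta}{v}\right\rceil+1.
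\label{eq:tau}
\end{gather}
Here $v>0$, and $1+\beta>0$ because $\theta>\ln\theta$.

\begin{lemma}\label{lem:tri}
With these offsets, every $W\in\mathrm U(n)$ factorizes as
\begin{equation}
W=V_1V_2\cdots V_{\tau(n)}\,\Delta.
\label{eq:tri}
\end{equation}
The matrix $\Delta$ is diagonal, and each $V_s$ is a layer whose mode sets do not depend on $W$. No module of $V_s$ contains mode $j$ if $s>\tau(j)$.
\end{lemma}

\begin{proof}
Multiply Eq.~\eqref{eq:avg} by $e^{-\theta y}$ and sum over $y$. Since $E\ge0$, the average of the new $\Phi$ over all offsets is at most $\rho\Phi$, where
\begin{equation}
\rho=\frac1m\sum_{s=0}^{m-1}e^{-\theta s}
=e^{-\theta(m-1)/2}\,\frac{\sinh(m\theta/2)}{m\sinh(\theta/2)}.
\end{equation}
The best offset does at least as well as the average. The function $\ln(\sinh x/x)-x^2/6$ decreases for $x>0$, because $\coth x-1/x\le x/3$. Comparing its values at $m\theta/2$ and $\theta/2$ gives $\rho\le e^{-\theta v}$.

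Initially $E(y)=\nu-y$, so $\Phi<\nu/(e^\theta-1)<e^{\theta\beta}$. After $t$ layers we therefore have
\begin{equation}
E(y)\le e^{\theta y}\Phi<e^{\theta(y+\beta-vt)}.
\end{equation}
Take $t=\tau(j)-1$. For every $y\le\lceil j/r\rceil$ the right-hand side is at most one, so the integer $E(y)$ vanishes. Together with Eq.~\eqref{eq:A}, this gives $A(ry)=\min(ry,n)$ for these $y$.

Packet $y$ then consists of exactly the rows with levels in $[r(y-1),ry)$. They stay in this range, since $A(ry)$ cannot fall further. Each packet lies within one group, so the next layer makes its levels distinct. Hence rows $1,\dots,j$ are finished after $\tau(j)$ layers.

After $\tau(n)$ layers the matrix is a diagonal matrix $\Delta$. Equation~\eqref{eq:tri} follows with $V_s$ the inverse of the $s$th nulling layer.
\end{proof}

\textit{Implementation.---}
The wiring is computed once from the levels alone. To program a given $W$, one follows the rotations of Lemma~\ref{lem:module} and reads each pair of angles from the current matrix. This takes $O(n^3)$ operations.

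For $m=M$, $r=1$ and small $\theta$, the circuit has depth about $2n/(M-1)$, which is twice the parameter count. But it is triangular, and the average mode is idle for half of the time. We now use this idle time.

\subsection{Rectangular architecture based on the cosine-sine decomposition}

\textit{Background on CSD.---}
Split the modes into two halves of sizes $n=\lceil N/2\rceil$ and $n'=\lfloor N/2\rfloor$. The CSD~\cite{Stewart,Sutton} states that every $U\in\mathrm U(N)$ can be written as
\begin{equation}
U=(L_1\oplus L_2)\,S\,(R_1\oplus R_2),
\label{eq:csd}
\end{equation}
with $L_1,R_1\in\mathrm U(n)$ and $L_2,R_2\in\mathrm U(n')$. For each $j\le n'$, the matrix $S$ applies a real rotation to mode $j$ of the first half and mode $j$ of the second half. If $N$ is odd, it leaves mode $n$ of the first half unchanged.

The useful feature of $S$ is that its rotations act on disjoint pairs. They need not be performed in the same layer.

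\textit{Decomposition.---}
Let $\nu,\beta,\tau$ be defined for the size $n$. The function $\tau(j)$ is non-decreasing in both $j$ and $\nu$, so it is also a valid bound in Lemma~\ref{lem:tri} for the size $n'$.

Apply Lemma~\ref{lem:tri} to $L_1$ and $L_2$. In the resulting circuits, mode $j$ of either half is used only in the last $\tau(j)$ layers that the light meets.

For $R\in\{R_1,R_2\}$, let $J$ reverse the order of the modes of that half, and apply the lemma to $JR^\dagger J$. Taking the adjoint of Eq.~\eqref{eq:tri} gives
\begin{equation}
R=(J\Delta^\dagger J)\cdots(JV_2^\dagger J)(JV_1^\dagger J).
\end{equation}
Here mode $j$ is used only in the first $\tau(n+1-j)$ layers.

All four diagonal factors now stand next to $S$ in Eq.~\eqref{eq:csd}. Absorbing them turns $S$ into a product of gates $G_1,\dots,G_n$, where $G_j$ acts on the two modes numbered $j$. For odd $N$, the gate $G_n$ is a single phase. Define
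\begin{equation}
D=1+\max_{1\le j\le n}\,[\tau(j)+\tau(n+1-j)],
\end{equation}
and distribute the modules over $D$ layers as follows.
\begin{itemize}
\item The factors $JV_s^\dagger J$ of $R_1$ and $R_2$ go into layer $s$.
\item The gate $G_j$ goes into layer $\tau(n+1-j)+1$.
\item The factors $V_s$ of $L_1$ and $L_2$ go into layer $D+1-s$.
\end{itemize}

A mode numbered $j$ leaves its last $R$ module no later than layer $\tau(n+1-j)$. It then meets $G_j$. It enters its first $L$ module no earlier than layer $D+1-\tau(j)$, which is at least $\tau(n+1-j)+2$. So the modules in each layer are disjoint, and any two modules that share a mode keep their order. The product is still $U$, and the architecture is universal.

Finally,
\begin{equation*}
\Big\lceil\frac jr\Big\rceil+\Big\lceil\frac{n+1-j}r\Big\rceil
=\Big\lfloor\frac{j-1}r\Big\rfloor+\Big\lfloor\frac{n-j}r\Big\rfloor+2\le\nu+1.
\end{equation*}
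Equation~\eqref{eq:tau} therefore gives the explicit bound
\begin{equation}
D<\frac{\nu+1+2\beta}{v}+5.
\label{eq:main}
\end{equation}
It holds for every admissible choice of $m$, $r$ and $\theta$.

\textit{Implementation.---}
The settings are obtained from one CSD and $O(N^3)$ further operations. All modules may be copies of one universal $M$-mode chip, with some ports unused. Alternatively, each module may contain only the rotations that Lemma~\ref{lem:module} assigns to it.

The gates $G_j$ of one layer fit into a single module. Indeed, a given value of $\tau$ arises from at most $\lceil v\rceil\le\lfloor m/2\rfloor$ packets, which corresponds to at most $M/2$ pairs of modes.

In each layer, each of the four triangles has at most two modules with fewer than $mr$ modes, namely its first and its last. We route idle modes through modules set to the identity, at most one of which is not full. Every layer then covers all $N$ modes with at most
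\begin{equation}
\frac N{mr}+10
\label{eq:width}
\end{equation}
modules.

\subsection{Architecture with few modules}

\textit{Decomposition.---}
If only the number of modules matters, we can null the whole $N\times N$ matrix with one module at a time. At each step we apply Lemma~\ref{lem:module} to the $M$ unfinished rows of lowest level. When at most $M$ unfinished rows remain, one last module finishes them.

This modifies the procedure of Ref.~\cite{Arends}, which uses a smaller module whenever fewer than $M$ rows remain at the lowest level. We fill that module with rows of higher level.

Suppose that $f$ rows are finished before a step other than the last. By Eq.~\eqref{eq:A}, the chosen levels satisfy $f\le a_i\le f+i-1$, so $b_i=f+i-1$. With $w=a_M-f$, the number of rotations in the step is
\begin{equation}
\sum_{i=1}^M(b_i-a_i)\ge\binom M2-(M-1)w.
\end{equation}
The unfinished rows outside the module have level at least $f+w$. So at least $f+w$ rows are finished after the step, and the values of $w$ sum to at most $N$ over all steps.

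The total number of rotations is $\binom N2$. The number $Q$ of modules thus obeys
\begin{equation}
(Q-1)\binom M2\le\binom N2+(M-1)N,
\end{equation}
that is, $Q\le k\ell+2\ell+1$.

\textit{Implementation.---}
The wiring again depends only on $N$ and $M$. The final diagonal phases are absorbed into the first module that each mode enters. This proves the upper bound of Theorem~\ref{thm:count}. We make no claim about the depth of this second architecture.

\section{Analysis of cost and robustness to losses}
\label{sec:cost}

\subsection{Cost analysis}

\textit{Depth.---}
For $m=M$ and $r=1$, the leading term of Eq.~\eqref{eq:main} is $2\nu/(M-1)\approx k$. Setting $\theta=\varepsilon/(m+1)$ costs $O(\varepsilon k)$ layers through the reduced speed $v$, and $O(\varepsilon^{-1}\ln(N/\varepsilon))$ layers through $\beta$. Packets replace $\ln N$ by $\ln k$. Appendix~\ref{app:par} balances the two costs and obtains the upper bound of Theorem~\ref{thm:depth}. It also shows that the architecture has $(1+o(1))k\ell$ modules.

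Equation~\eqref{eq:main} can be used directly at finite size. For $N=1024$, $M=m=16$, $r=1$ and $\theta=1/8$, it gives $D\le109$. The depths $2\ell+1$ and $2\ell-1$ of the earlier architectures are $129$ and $127$. For $N=4096$ and $\theta=1/16$, it gives $D\le353$, against $513$ and $511$. When $\ell$ is small, the correction terms dominate and our bound does not improve on the earlier ones.

\textit{Optical elements.---}
Each triangle of size $n$ contains $n(n-1)/2$ rotations, and each two-mode gate $G_j$ needs one beam-splitter. If the modules contain only these elements, the number of beam-splitters is
\begin{equation}
n(n-1)+n'(n'-1)+n'=\frac{N(N-1)}2.
\end{equation}
This is the minimal number, as in Refs.~\cite{Reck,Clements,KD}.

\textit{Optimality.---}
We recall the usual parameter count. A unitary transformation on $q$ modes is described by $q(q-1)$ real angles followed by $q$ output phases~\cite{Reck}. Each output phase can be absorbed into the next module on its mode, so that only $N$ such phases remain.

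An architecture with modules of sizes $q_1,q_2,\dots$ is therefore smoothly parametrized by $N+\sum_iq_i(q_i-1)$ real numbers. By Sard's theorem it can cover $\mathrm U(N)$, which has dimension $N^2$, only if
\begin{equation}
\sum_iq_i(q_i-1)\ge N(N-1).
\end{equation}
One layer contributes at most $N(M-1)$ to the sum, and one module at most $M(M-1)$. Hence $D(N,M)\ge k$ and $Q(N,M)\ge k\ell$. This completes the proof of Theorem~\ref{thm:depth}. The remaining lower bound of Theorem~\ref{thm:count} is proved in Appendix~\ref{app:count}.

\textit{Need for non-local wiring.---}
Our modules act on non-adjacent modes. This cannot be avoided.

\begin{proposition}
Let $N>M$. If every module acts on an interval of adjacent modes, a universal architecture has depth at least $2\ell-1$.
\end{proposition}

\begin{proof}
Let cut $x$ separate modes $1,\dots,x$ from the rest. For a matrix $X$, let $g_x(X)$ be the rank of its block with rows $x+1,\dots,N$ and columns $1,\dots,x$. Block multiplication shows that $g_x(XY)\le g_x(X)+g_x(Y)$.

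For a layer, $g_x\le h(x)$. Here $h(x)$ is the size of the smaller part of the module that the cut divides, and $h(x)=0$ if it divides none. For $j\ge1$, the cuts with $h(x)\ge j$ form runs of at most $M-2j+1$ consecutive cuts. Different runs are separated by at least $2j-1$ other cuts. Any $M$ consecutive cuts therefore include at most $\max(M-2j+1,0)$ cuts with $h(x)\ge j$. Summing over $j$, the values of $h$ on these cuts add up to at most $\lfloor M^2/4\rfloor$.

The permutation that reverses the modes has $g_x=N/2-|x-N/2|$. Over the $M$ cuts nearest to $N/2$, the distances $|x-N/2|$ add up to at most $M^2/2-\lfloor M^2/4\rfloor$. To realize this permutation, the depth $D$ must satisfy
\begin{equation}
D\lfloor M^2/4\rfloor\ge\frac{M(N-M)}2+\lfloor M^2/4\rfloor.
\end{equation}
Thus $D\ge1+2(N-M)/M=2\ell-1$.
\end{proof}

When $M$ is even and $M/2$ divides $N$, this bound is tight to within one layer. The first stage of the CSD-based construction of Ref.~\cite{KD}, run with blocks of $M/2$ modes, uses adjacent modes and has depth $2\ell$. For large $M$ and $\ell$, free wiring is therefore worth asymptotically exactly a factor of two in depth.

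\subsection{Loss tolerance}

We use the loss model of Ref.~\cite{KD}, in which a module transmits a fraction $\eta$ of the intensity in each of its modes. With the identity modules in place, every path crosses exactly $D$ modules. The device then implements
\begin{equation}
U_{\mathrm{lossy}}=\eta^{D/2}\,U.
\end{equation}
The loss is uniform, so the post-selected fidelity used in Refs.~\cite{Clements,KD} equals one for every $U$.

Any layered architecture can be balanced by such padding, and the gain lies in the exponent. The transmission per photon rises from $\eta^{2\ell+1}$ to $\eta^{k+O(\sqrt{k\log k})}$. For large $M$ and $\ell$, the loss in decibels is halved. No universal architecture can improve the leading term on all paths, since some path must cross at least $k$ modules.

This comparison applies when the loss is incurred per module, as coupling loss is, and when the fixed interconnects add little. It gives no advantage if the loss is incurred per beam-splitter. The depth in beam-splitters is at least $N-1$ by the parameter count, and existing meshes essentially attain this.

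\section{Conclusion}

The least depth of a universal $N$-mode interferometer made of $M$-mode modules is $(1+o(1))(N-1)/(M-1)$ as $N/M\to\infty$, uniformly in $M$. It is reached by an explicit architecture in which four triangular circuits interlock around one cosine-sine matrix. The architecture also has asymptotically the fewest modules and can be built with exactly the fewest beam-splitters. For large modules it halves the depth of earlier designs, which is impossible with modules on adjacent modes.

We have not determined the second term of the depth. Our correction $O(\sqrt{k\log k})$ comes from the spreading of the random walk in Lemma~\ref{lem:avg}, and we know no lower bound of that size. Whether depth $k+O(1)$ is always attainable remains open. A positive answer could extend the advantage to devices with only a few modules per layer.

\appendix

\section{Choice of parameters}
\label{app:par}

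All implied constants in this appendix are absolute. We use $\ell\le k\le2\ell$.

If $k<8$, take $m=2$, $r=\lfloor M/2\rfloor$ and $\theta=1$. Then $\nu$ is bounded, and so is the right-hand side of Eq.~\eqref{eq:main}. This case is covered by choosing $C$ large enough.

For $k\ge8$, take
\begin{equation}
r=\Big\lceil\frac Mk\Big\rceil,\quad m=\Big\lfloor\frac Mr\Big\rfloor,\quad
\theta=\frac\varepsilon{m+1},\quad\varepsilon=\sqrt{\frac{\ln k}k}.
\end{equation}
If $M\le k$, then $r=1$ and $m=M$, and
\begin{equation}
\frac{2(\nu+1)}{m-1}\le\frac{N+3}{M-1}\le k+4.
\end{equation}
If $M>k$, then $r<2M/k$. It follows that $m\ge2$ and $r(m-1)>M-2r>M(1-4/k)$. Using $2r(\nu+1)\le N+5r$ and $N\le kM$, we get
\begin{equation}
\frac{2(\nu+1)}{m-1}\le\frac{N+5r}{r(m-1)}\le\frac{k+10/k}{1-4/k}=k+O(1).
\end{equation}
In both cases $m\le k$, so $\nu=O(k^2)$. Also $mr\ge M(1-2/k)$.

Equation~\eqref{eq:vbeta} now gives $v=\frac12(m-1)(1-\varepsilon/12)$ and
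\begin{equation}
\frac{4\beta}{m-1}=\frac{4(m+1)}{(m-1)\varepsilon}\ln\frac{\nu(m+1)}\varepsilon
=O\Big(\frac{\ln k}\varepsilon\Big).
\end{equation}
Substituting into Eq.~\eqref{eq:main},
\begin{equation}
D\le\frac{k+O(\varepsilon^{-1}\ln k)}{1-\varepsilon/12}+5=k+O(\sqrt{k\ln k}).
\end{equation}
By Eq.~\eqref{eq:width}, each layer has $\ell+O(1)$ modules. The total is $k\ell\,[1+O(\varepsilon)]$.

\section{Lower bound on the number of modules}
\label{app:count}

List the modules of a universal architecture as $1,\dots,Q$, layer by layer. We ignore the layers from now on and enlarge every module to exactly $M$ modes, which preserves universality.

For $i<j$, let $w_{ij}$ be the number of modes that pass from module $i$ directly to module $j$. Every mode meets at least one module, and along one mode the differences $j-i$ add up to less than $Q$. Hence
\begin{equation}
\sum_{i<j}w_{ij}=QM-N,\qquad\sum_{i<j}(j-i)\,w_{ij}\le NQ.
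\label{eq:w}
\end{equation}

On the $w_{ij}$ modes of one such connection, we may multiply module $i$ by any unitary matrix and module $j$ by its inverse. The overall product does not change. This defines an action of the compact group $\prod_{i<j}\mathrm U(w_{ij})$ on the space $\mathrm U(M)^Q$ of settings.

The action is free. An element that fixes a setting must be trivial on the outputs of module $1$, which has no incoming connections. It must then be trivial on the outputs of module $2$, and so on. The quotient is therefore a manifold that maps smoothly onto $\mathrm U(N)$, and Sard's theorem gives
\begin{equation}
N^2\le QM^2-\sum_{i<j}w_{ij}^2.
\label{eq:dim}
\end{equation}

To bound the last sum, put
\begin{equation}
\lambda_s=\frac{2M}{3\ell}\max\Big(1-\frac s{3\ell},0\Big)
\end{equation}
and use $w_{ij}^2\ge2\lambda_{j-i}w_{ij}-\lambda_{j-i}^2$. Equation~\eqref{eq:w} gives
\begin{align}
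2\sum_{i<j}\lambda_{j-i}w_{ij}&\ge\frac{4M}{3\ell}\Big(QM-N-\frac{NQ}{3\ell}\Big)\nonumber\\
&=\frac{8QM^2}{9\ell}-\frac{4M^2}3.
\end{align}
Since $\lambda_s$ is non-increasing,
\begin{equation}
\sum_{i<j}\lambda_{j-i}^2\le Q\int_0^\infty\lambda_s^2\,ds=\frac{4QM^2}{9\ell}.
\end{equation}
Inserting both estimates into Eq.~\eqref{eq:dim} and dividing by $M^2$ yields
\begin{equation}
Q\ge\ell^2+\frac{4Q}{9\ell}-\frac43.
\end{equation}
We already know that $Q\ge k\ell\ge\ell^2$. Therefore $Q\ge\ell^2+4\ell/9-4/3$, which completes the proof of Theorem~\ref{thm:count}.

\end{document}
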